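# A short proof of Liu's criteria for embedded eigenvalues of Stark type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Liu determined how fast a perturbation of $-d^2/dx^2-x^\alpha$, $0<\alpha<2$, can decay while producing one, finitely many, or infinitely many embedded eigenvalues. We derive all of his main theorems from one averaging lemma and one formula for the potential. The proof uses only calculus and the existence theorem for ordinary differential equations. It also improves the constants and gives smooth potentials in every case.

## 1. Introduction

Let $0<\alpha<2$, and let $q$ be real and locally integrable on $[0,\infty)$. For real $E$ consider

$$-u''-x^\alpha u+qu=Eu. \tag{1}$$

Put

$$\beta=\frac\alpha2,\qquad \gamma=1-\beta,\qquad a_*=\frac{\pi\gamma}{2}=\frac{2-\alpha}{4}\pi,\qquad a(q)=\limsup_{x\to\infty}x^\gamma|q(x)|.$$

Let $P(q)$ be the set of $E$ for which (1) has a nonzero solution in $L^2(0,\infty)$. Say that $q$ *realizes* $(E,\theta)$ if the solution with $(u(0),u'(0))=(\cos\theta,\sin\theta)$ is in $L^2(0,\infty)$.

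### Known results

Naboko and Pushnitskii [NP] excluded eigenvalues when $|q|\le C/(1+x^\gamma)$ with $C<\gamma$. They also constructed perturbations with prescribed rationally independent eigenvalues. The main theorems of Liu [L1] are the following.

- **Theorem 1.1.** If $a(q)<a_*$, then $P(q)$ is empty.
- **Theorem 1.2.** Every pair $(E,\theta)$ can be realized with any prescribed value $a(q)\ge a_*$. **Theorem 1.3** is the analogue of the critical case for $-d^2/dx^2+V$.
- **Theorem 1.5.** $\#P(q)\le 2a(q)^2/(2-\alpha)^2$.
- **Theorem 1.6.** Any $N$ pairs with distinct energies can be realized by a smooth $q$ with $a(q)\le(2-\alpha)e^{2\sqrt{\log N}}N$.
- **Theorem 1.9.** Statement (C) below holds.

In [L2], Liu improved the bound of Theorem 1.6 to $(2-\alpha+\varepsilon)N$, with $q$ locally integrable. For $2/3<\alpha<2$ he also found potentials with $\#P(q)=N$ and $a(q)=O(\sqrt{N\log N})$. These are the best results and the simplest proofs that I know of.

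### What is new

**Theorem.** *Let $0<\alpha<2$.*

**(A)** *For every $q$, we have $\#P(q)\le (a(q)/a_*)^2$.*

**(B)** *Let $E_1,\dots,E_N$ be distinct, let $\theta_1,\dots,\theta_N\in[0,\pi]$, and let $b\ge Na_*$. Then some $q\in C^\infty[0,\infty)$ with $a(q)=b$ realizes all the pairs $(E_j,\theta_j)$.*

**(C)** *Let $E_1,E_2,\dots$ be distinct, let $\theta_j\in[0,\pi]$, and let $h>0$ satisfy $h(x)\to\infty$ as $x\to\infty$. Then some $q\in C^\infty[0,\infty)$ with $|q(x)|\le h(x)/(1+x^\gamma)$ for all $x>0$ realizes all the pairs $(E_j,\theta_j)$.*

Part (A) contains both Theorems 1.1 and 1.5, and improves the latter by the factor $8/\pi^2$. Part (B) contains both Theorems 1.2 and 1.6, and improves the bounds of [L1, L2] to $\frac\pi4(2-\alpha)N$. Theorem 1.3 has the same proof, as explained at the end of Section 4. Section 5 is an optional complement, showing that (A) is sharp up to a factor $2$ for every $\alpha$.

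The main simplification is to treat all $N$ solutions at once, through a single amplitude $\rho$ and a single complex function $Z$. This has three effects.

1. **Orthogonality needs no resonance analysis.** All averages come from one integration by parts, in the original variable and for all $\alpha$. This replaces the Liouville transformation, the summation over half-periods, the second-order analysis of Prüfer angles, and the separate treatment of $\alpha\ne1$ in [L1].
2. **Nonexistence and counting are one estimate.** No lemma on almost orthogonal vectors is needed.
3. **One potential damps all $N$ solutions simultaneously.** For large $x$ it is
$$q=-x^{-\gamma}\Big(b+\frac{\pi N}{\log x}\Big)\tanh(x\operatorname{Im}Z).$$
It covers the critical case and arbitrary boundary conditions. In [L1], one energy is damped at a time and infinitely many pieces are glued, with another block construction for the critical case. The alternative in [L2] needs Levinson-type asymptotic integration and then Simon's argument [S] to correct the boundary conditions. We need none of these.

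Several ingredients are borrowed. The variables $z_j$ below are modified Prüfer variables in complex form. The mean value $2/\pi$ and sign-type potentials come from Atkinson and Everitt [AE]. Counting eigenvalues by orthogonality with respect to $dx/x$ is due to Kiselev, Last and Simon [KLS]. For a single energy, [L1] also defines the potential through a nonlinear equation, and [L2] integrates the unperturbed phases by parts. Switching on new energies successively, as we do in (C), follows [S].

## 2. The averaging lemma

Fix distinct $E_1,\dots,E_N$ and $M>0$. Fix $x_0\ge e$ with $x_0^\alpha\ge2\max_j|E_j|$. Write $f=x^\gamma q$, and suppose that $|f|\le M$ on $[y,\infty)$, where $y\ge x_0$. We work on $[y,\infty)$, and identities for derivatives hold almost everywhere.

**All constants in $O(\cdot)$ depend only on $\alpha$, $M$ and the $E_j$.** In particular, they do not depend on $y$, on $q$, or on the solutions.

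The functions $k_j=(x^\alpha+E_j)^{1/2}$ satisfy

$$k_j=x^\beta+\tfrac12E_jx^{-\beta}+O(x^{-3\beta}),\qquad \frac{xq}{k_j}=f+O(x^{-\alpha}),\qquad \frac{xk_j'}{k_j}=\beta+O(x^{-\alpha}). \tag{2}$$

Let $u_j$ be a nonzero real solution of (1) with $E=E_j$. The function $z_j=u_j'/k_j+iu_j$ never vanishes, and (1) is equivalent to

$$z_j'=ik_jz_j+\frac{q}{k_j}\operatorname{Im}z_j-\frac{k_j'}{k_j}\operatorname{Re}z_j. \tag{3}$$

Using $(|z_j|^2)'=2\operatorname{Re}(\bar z_jz_j')$ and (2), we get

$$(x|z_j|^2)'=\gamma|z_j|^2+f\operatorname{Im}(z_j^2)-\beta\operatorname{Re}(z_j^2)+O(x^{-\alpha}|z_j|^2). \tag{4}$$

We combine the solutions either by a geometric mean or by a sum:

$$\text{(G)}\quad \rho=\prod_j|z_j|^{2/N},\quad \zeta_j=\frac{z_j^2}{N|z_j|^2};\qquad\qquad \text{(S)}\quad \rho=\sum_j|z_j|^2,\quad \zeta_j=\frac{z_j^2}{\rho}.$$

In both cases put $Z=\sum_j\zeta_j$, so that $|Z|\le\sum_j|\zeta_j|=1$. By (3), $z_j'/z_j=ik_j+O(1/x)$. The denominator of $\zeta_j$ therefore has logarithmic derivative $O(1/x)$, and

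$$\zeta_j'=2ik_j\zeta_j+O(1/x). \tag{5}$$

Write $F\simeq G$ if $\int_s^t(F-G)\,dx/x=O(1)$ for all $t\ge s\ge y$. Write $F\succeq G$ if these integrals are bounded below by $-O(1)$.

**Lemma 1.** *In both cases (G) and (S),*

$$|Z|^2\simeq\sum_j|\zeta_j|^2,\qquad |\operatorname{Im}Z|\simeq\frac2\pi|Z|, \tag{6}$$

*and, for $t\ge y$,*

$$\log\frac{t\rho(t)}{y\rho(y)}=\int_y^t(\gamma+f\operatorname{Im}Z)\,\frac{dx}{x}+O(1). \tag{7}$$

*Proof.* Let $\delta=\min(\alpha,\gamma)>0$. For locally absolutely continuous $G=O(1)$ and fixed constants $c\ne0$ and $p>0$,

$$G'=cx^{p-1}\big(F+O(x^{-\delta})\big)\quad\Longrightarrow\quad F\simeq0. \tag{8}$$

Indeed, $cF/x=(x^{-p}G)'+O(x^{-1-p}+x^{-1-\delta})$. We apply (8) three times.

First, (2) and (5) give

$$Z'=2ix^\beta\big(Z+O(x^{-\delta})\big), \tag{9}$$

so $Z\simeq0$. Divide (4) by the denominator of $\zeta_j$ and sum over $j$. In both cases the result is

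$$x\big(\log(x\rho)\big)'=\gamma+f\operatorname{Im}Z-\beta\operatorname{Re}Z+O(x^{-\alpha}).$$

Since $\operatorname{Re}Z\simeq0$, this proves (7).

Second, for $j\ne l$, (2) and (5) give

$$(\zeta_j\bar\zeta_l)'=i(E_j-E_l)\,x^{\gamma-1}\big(\zeta_j\bar\zeta_l+O(x^{-\delta})\big).$$

Thus $\zeta_j\bar\zeta_l\simeq0$, which proves the first relation in (6).

Third, the function $g(\varphi)=\int_0^\varphi(|\sin s|-2/\pi)\,ds$ is $C^1$ and $\pi$-periodic. Hence $\Gamma(re^{i\varphi})=rg(\varphi)$ is Lipschitz on $\mathbb C$ and $C^1$ away from $0$. Its derivative at $z$ along the vector $iz$ is $\partial_\varphi\Gamma=|\operatorname{Im}z|-\frac2\pi|z|$. So (9) gives

$$\Gamma(Z)'=2x^\beta\Big(|\operatorname{Im}Z|-\frac2\pi|Z|+O(x^{-\delta})\Big)$$

where $Z\neq0$. On the set where $Z=0$, the function $\Gamma(Z)$ vanishes, so its derivative vanishes almost everywhere there and the formula still holds. Now (8) proves the second relation in (6). ∎

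## 3. Proof of (A)

Let $a(q)<M<\infty$, and let $E_1,\dots,E_N\in P(q)$ be distinct. It suffices to show that $M>a_*\sqrt N$. Choose nonzero real solutions $u_j\in L^2$, and choose $y\ge x_0$ with $|f|\le M$ on $[y,\infty)$.

We first check that $z_j\in L^2(y,\infty)$. By (1) and (2),

$$\Big(\frac{u_ju_j'}{k_j^2}\Big)'=(1+o(1))|z_j|^2-2u_j^2.$$

If $z_j\notin L^2$, then $u_ju_j'/k_j^2\to+\infty$. So $u_j^2$ is eventually strictly increasing, which contradicts $u_j\in L^2$.

Use the choice (G). Then $\rho\le\sum_j|z_j|^2$ is integrable. Also $|\zeta_j|=1/N$, so (6) gives

$$|\operatorname{Im}Z|\simeq\frac2\pi|Z|\le\frac1\pi\Big(\sqrt N\,|Z|^2+\frac1{\sqrt N}\Big)\simeq\frac{2}{\pi\sqrt N}.$$

If $M\le a_*\sqrt N$, it follows that

$$\gamma+f\operatorname{Im}Z\succeq\gamma-\frac{2M}{\pi\sqrt N}\ge0.$$

By (7), $\rho(t)\ge c/t$ for some $c>0$. This contradicts the integrability of $\rho$. ∎

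## 4. Proofs of (B) and (C)

From now on we use the choice (S).

**Lemma 2.** *Let $E_1,\dots,E_N$ be distinct, let $b\ge Na_*$, and put $M=b+\pi N$. There is a constant $C$, depending only on $\alpha$, $b$ and the $E_j$, with the following property.*

*Take any $y\ge x_0$, any $q_0\in C^\infty[0,\infty)$ with $x^\gamma|q_0|\le M$, and any nonzero real initial data $(u_j(0),u_j'(0))$. Then there is $q\in C^\infty[0,\infty)$ with*

$$q=q_0\ \text{ on }[0,y],\qquad x^\gamma|q|\le M,\qquad a(q)=b,$$

*for which the solutions with these initial data satisfy*

$$\rho(x)\le C\,\frac{y\log^2y}{x\log^2x}\,\rho(y)\qquad(x\ge y). \tag{10}$$

*Proof.* **Construction.** Set $q=q_0$ on $[0,y]$. This determines the values $z_j(y)$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ near $y$ and to $1$ on $[y+1,\infty)$. For $x\ge y$, substitute

$$q=(1-\chi)q_0-\chi\,x^{-\gamma}A(x)\tanh(x\operatorname{Im}Z),\qquad A(x)=b+\frac{\pi N}{\log x},\qquad Z=\frac{\sum_j z_j^2}{\sum_j|z_j|^2} \tag{11}$$

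into the $N$ equations (3). This gives a smooth system of ordinary differential equations for $(z_1,\dots,z_N)\in(\mathbb C\setminus\{0\})^N$.

As long as its solution exists, we have $x^\gamma|q|\le M$, and hence $(\log|z_j|)'=O(1/x)$. So no $z_j$ reaches $0$ or $\infty$ at a finite point, and the solution exists on all of $[y,\infty)$. Formula (11) now defines a smooth function $q$ of $x$. The functions $u_j=\operatorname{Im}z_j$ continue the given solutions of the linear equation (1) with this $q$.

**Decay.** By (6), the bound $|Z|\le\sum_j|\zeta_j|=1$, and Cauchy–Schwarz,

$$|\operatorname{Im}Z|\simeq\frac2\pi|Z|\ge\frac2\pi|Z|^2\simeq\frac2\pi\sum_j|\zeta_j|^2\ge\frac2{\pi N}. \tag{12}$$

The relation $\succeq$ is preserved under multiplication by $A$. Indeed, $A$ is decreasing and $0<A\le M$, so the second mean value theorem gives $\int_s^tAF\,dx/x=A(s)\int_s^\tau F\,dx/x$ for some $\tau\in[s,t]$.

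For real $v$ we have $0\le|v|-v\tanh(xv)\le1/x$. Thus $f\operatorname{Im}Z=-A|\operatorname{Im}Z|+O(1/x)$ for $x\ge y+1$. The interval $[y,y+1]$ contributes only $O(1)$ to our integrals. Therefore

$$-f\operatorname{Im}Z\simeq A|\operatorname{Im}Z|\succeq\frac{2A}{\pi N}\ge\gamma+\frac2{\log x}.$$

Inserting this into (7) gives

$$\log\frac{t\rho(t)}{y\rho(y)}\le-2\log\frac{\log t}{\log y}+O(1),$$

which is (10).

Finally, (12) shows that $\operatorname{Im}Z$ does not tend to $0$. So $\limsup|\tanh(x\operatorname{Im}Z)|=1$, and $a(q)=b$. ∎

Since $\int_y^\infty dx/(x\log^2x)=1/\log y$, estimate (10) implies

$$\int_y^\infty\sum_ju_j^2\,dx\le C\,\rho(y)\,y\log y. \tag{13}$$

**Proof of (B).** Apply Lemma 2 with $q_0=0$, $y=x_0$ and initial data $(\cos\theta_j,\sin\theta_j)$. By (13), every $u_j$ is in $L^2$. ∎

**Proof of (C).** Let $M_n=n(a_*+\pi)$ and $C_n$ be the constants of Lemma 2 for $E_1,\dots,E_n$ and $b=na_*$. Starting from $q_0=0$ and $y_0=0$, we add one energy at each step.

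Suppose that we have chosen $q_{n-1}$, with $x^\gamma|q_{n-1}|\le M_{n-1}$, and initial data for $u_1,\dots,u_{n-1}$, such that $x\log^2x\sum_{j<n}|z_j(x)|^2$ is bounded for large $x$. Choose $y_n>y_{n-1}+1$ large enough for Lemma 2, and so large that

$$h\ge2M_n\ \text{ on }[y_n,\infty),\qquad C_n\,y_n\log y_n\sum_{j<n}|z_j(y_n)|^2<2^{-n}.$$

Give $u_n$ the initial data $\varepsilon_n(\cos\theta_n,\sin\theta_n)$. Take $\varepsilon_n>0$ so small that the last inequality remains true with the term $j=n$ included.

Lemma 2, applied to $q_{n-1}$ at $y_n$, gives $q_n$, and (10) allows the induction to continue. By (13), the solutions for $q_n$ satisfy

$$\int_{y_n}^\infty\sum_{j\le n}u_j^2\,dx<2^{-n}.$$

Define $q=q_n$ on $[0,y_{n+1}]$ for each $n$. These definitions agree, so $q$ is smooth. It vanishes on $[0,y_1]$, and on $[y_n,y_{n+1}]$ it satisfies $(1+x^\gamma)|q|\le2M_n\le h$. The solutions for $q$ and $q_n$ coincide on $[0,y_{n+1}]$. Hence $\int_{y_n}^{y_{n+1}}u_j^2\,dx<2^{-n}$ for all $n\ge j$, and every $u_j$ is in $L^2$. ∎

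**The Schrödinger case ([L1, Theorem 1.3]).** Lemmas 1 and 2 also hold for $\alpha=0$, $N=1$, $E_1=0$. In that case $k_1\equiv1$, the error terms in (2) and (4) vanish identically, and the proofs apply with $\delta=1$. Here $\gamma=1$ and $a_*=\pi/2$.

So, for any nonzero real initial data, there is a smooth $q$ with $\limsup x|q|=\pi/2$ for which the solution of $-u''+qu=u$ is in $L^2$. Given $\lambda>0$, put $V(x)=\lambda q(\sqrt\lambda\,x)$ and $v(x)=u(\sqrt\lambda\,x)$. Then $v$ is an $L^2$ solution of $-v''+Vv=\lambda v$, its boundary condition can be prescribed arbitrarily, and $\limsup x|V|=\frac\pi2\sqrt\lambda$. This is the assertion of Theorem 1.3.

**The whole line ([L1, Corollaries 1.10–1.14]).** Suppose $-x^\alpha$ is extended to a potential $\tilde v$ on $\mathbb R$ that tends to $+\infty$ at $-\infty$. Every eigenvalue of the perturbed operator belongs to $P(q)$, so (A) applies.

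Our potentials vanish near $0$, so they extend smoothly by zero. For every $E$ there is then a nonzero solution that is square integrable at $-\infty$. To get it, minimize $\int(u'^2+(\tilde v-E)u^2)$ subject to $u(c)=1$, on a half-line $(-\infty,c]$ where $\tilde v-E\ge1$. Choosing the $\theta_j$ to match these solutions gives (B) and (C) on $\mathbb R$.

## 5. Complement: (A) is sharp up to a factor 2

Nothing above depends on this section.

**Proposition.** *Suppose the sums $E_j+E_l$, $j\le l$, are all distinct, as they are for $E_j=2^j$. Then (B) holds for every $b\ge a_*\sqrt{2N}$.*

*Proof.* It suffices to replace (12) by $|\operatorname{Im}Z|\succeq 2/(\pi\sqrt{2N})$. The proof of Lemma 2 then applies with $\sqrt{2N}$ in place of $N$ in the definitions of $A$ and $M$.

Put $w_j=z_j^2/(\sum_l|z_l|^4)^{1/2}$ and $W=\sum_jw_j$. Then $\sum_j|w_j|^2=1$, and $|Z|\ge|W|/\sqrt N$ by Cauchy–Schwarz. The $w_j$ satisfy (5), so $|W|^2\simeq1$ as in Lemma 1.

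Let $G=w_jw_l\bar w_m\bar w_n$. If $\{j,l\}\ne\{m,n\}$, then $D=E_j+E_l-E_m-E_n\neq0$ and

$$G'=iDx^{\gamma-1}\big(G+O(x^{-\delta})\big).$$

So $G\simeq0$ by (8). Summing the remaining terms gives $|W|^4\simeq2-\sum_j|w_j|^4\le2$.

For $r\ge0$ we have

$$r^4-6r^2+4\sqrt2\,r=r(r-\sqrt2)^2(r+2\sqrt2)\ge0.$$

Hence $4\sqrt2\,|W|\ge6|W|^2-|W|^4\succeq4$. Thus $|Z|\succeq1/\sqrt{2N}$, and (6) finishes the proof. ∎

Together with (A), this gives, for all $N\ge1$ and $0<\alpha<2$,

$$a_*\sqrt N\ \le\ \inf\{a(q):\#P(q)\ge N\}\ \le\ a_*\sqrt{2N}.$$

This answers Question 1 of [L2], on the growth exponent of this infimum, for all $\alpha$. It also removes the logarithm from the upper bound obtained there for $\alpha>2/3$. For arbitrary energies and $N\geq2$, I do not claim that the constant $Na_*$ in (B) is optimal.
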